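\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\op}{\operatorname}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\RR}{\operatorname{RR}}

\begin{document}

\title{High Landau levels on a compact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
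\maketitle

\begin{abstract}
For the magnetic Laplacian on the $k$-th power of a prequantum bundle over a compact almost K\"ahler manifold, Charles proved that the dimension of the $m$-th Landau level is a Riemann-Roch number when $m$ is fixed and $k$ is large. We let $m$ grow with $k$. The formula holds up to $m=(k/\max|q|)^{1/2}-C$, where $q$ is the holomorphic sectional curvature with a torsion correction. This is optimal up to the value of $C$ whenever $\max q\neq-\min q$. We also locate the edges of the levels and the energy at which the gaps close. The main step is a two-sided eigenvalue estimate, with exact Riemann-Roch labels, valid for $m$ up to a small multiple of $k$.
\end{abstract}

\section{Introduction}

A particle in a uniform magnetic field on $\R^{2n}$ has infinitely many equally spaced energy levels. On a compact manifold, a field of large intensity $k$ produces the same pattern at the bottom of the spectrum, with clusters of eigenvalues in place of the levels. Charles \cite{Ch1} computed the exact number of eigenvalues in the $m$-th cluster. His theorem treats one level at a time: $k$ must exceed a bound which depends on $m$ in an unspecified way. So it does not tell how many levels a given field produces, nor how far up the formula is true.

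We address these two questions, and prove that:
\begin{enumerate}
\item the dimension formula holds for all $m$ up to an explicit multiple of $\sqrt k$, and in general fails within a bounded distance of this value;
\item the $m$-th cluster has a width of order $m^2$, with edges given by the curvature, so that the gaps close at a second explicit multiple of $\sqrt k$;
\item the Riemann-Roch numbers still control the position of the eigenvalues for $m$ up to a small multiple of $k$.
\end{enumerate}

\subsection{Magnetic Laplacian}

\subsubsection*{Setting}
Let $(M^{2n},\om)$ be a compact connected symplectic manifold, $j$ a compatible almost complex structure and $g$ the metric such that $\om(X,Y)=g(jX,Y)$. Let $L$ be a Hermitian line bundle with a unitary connection of curvature $\frac1i\om$. For $k\geqslant1$, we denote by $\la_{1,k}\leqslant\la_{2,k}\leqslant\ldots$ the eigenvalues of
$$\Delta_k=\tfrac12\nabla^*\nabla:\Ci(M,L^k)\rightarrow\Ci(M,L^k).$$
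Throughout, $m\in\N$ and
$$\nu:=m+\tfrac n2 .$$
The positive constants $C$, $c$, $\ep$, and those implicit in $\bigo$, never depend on $m$ or $k$. The $m$-th Landau level $\Hilb_{m,k}$ is the spectral subspace of $k^{-1}\Delta_k$ for the interval $[\nu-\frac12,\nu+\frac12[$, whose left endpoint is replaced by $0$ if $m=0$.

Write $\RR(E)=\int_M\op{ch}(E)\op{Todd}M$ and $G=(T^{0,1}M)^*$, and set
$$d_{m,k}=\RR(L^k\otimes\op{Sym}^mG),\qquad N_{m,k}=d_{0,k}+\ldots+d_{m,k},\qquad N_{-1,k}=0 .$$
By the splitting principle, $d_{m,k}=(\frac{k}{2\pi})^n\binom{m+n-1}{n-1}\op{vol}(M)(1+\bigo(\nu/k))$ for $\nu\leqslant k$. In particular $d_{m,k}>0$ when $\nu/k$ is small.

\subsubsection*{Earlier results}
The lowest cluster was found by Guillemin-Uribe \cite{GU}, see also \cite{BU}, and the higher ones by Faure-Tsujii \cite{FT}. The theorem that we improve is \cite[Theorem 1.1]{Ch1}: for every $m$ there is $k_0(m)$ such that
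\begin{equation}\label{eq:dim}
\dim\Hilb_{m,k}=d_{m,k}
\end{equation}
for $k\geqslant k_0(m)$. Charles \cite{Ch2} extended it to variable non-degenerate fields, and Kordyukov \cite{Ko} obtained the clusters on manifolds of bounded geometry. Recently, Faure \cite{Fa} bounded the width of each fixed band for a class of metrics on cotangent bundles. In all these works the index of the level stays bounded as $k\to\infty$.

As far as we know, exact counts for $m$ growing with $k$ were only available in locally symmetric situations, where the spectrum can be computed. For a surface of constant curvature $S$, the $m$-th eigenvalue is
\begin{equation}\label{eq:surface}
k\nu+\tfrac12S\nu^2-\tfrac18S
\end{equation}
and has multiplicity $d_{m,k}$, provided $k+(m+1)S>0$; see \cite{IL} and \cite[Appendix]{Ch1}. Charles-Lefeuvre \cite{ChL} study the corresponding eigenfunctions for $S=-1$. A work on low energies for negatively curved surfaces, which we have not seen, is announced in \cite{Le}.

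\subsection{Main results}

Let $\nabla^g$ be the Levi-Civita connection and $R^g$ its curvature. Our results involve the quartic function
\begin{equation}\label{eq:q}
q(u)=g(R^g(ju,u)u,ju)-\tfrac13|(\nabla^g_uj)u|^2,\qquad u\in TM .
\end{equation}
Let $q_-$ and $q_+$ be its minimum and maximum on unit vectors, and $q_*=\max(|q_-|,|q_+|)$. In the K\"ahler case, $q$ is the holomorphic sectional curvature.

\subsubsection*{Dimension}

\begin{theo}\label{theo:dim}
There exists $C>0$ with the following properties.
\begin{enumerate}
\item If $q_*>0$, then \eqref{eq:dim} holds for all $m$, $k$ such that
$$m\leqslant\sqrt{k/q_*}-C .$$
If $q_*=0$, it holds whenever $m+1\leqslant k^{2/3}/C$.
\item If $q_++q_-\neq0$, then for every large $k$, \eqref{eq:dim} fails for some $m\leqslant\sqrt{k/q_*}+C$.
\end{enumerate}
\end{theo}

In particular, one can take $k_0(m)=q_*m^2+\bigo(m+1)$ when $q_*>0$. We do not determine the optimal range when $q_++q_-=0$.

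\subsubsection*{Bands and gaps}
The intervals defining $\Hilb_{m,k}$ do not follow the drift of the clusters. To go higher, we group the eigenvalues by their rank. Set
$$\la^-_{m,k}=\la_{N_{m-1,k}+1,\,k},\qquad\la^+_{m,k}=\la_{N_{m,k},\,k},\qquad b^\pm_{m,k}=k\nu+\tfrac12q_\pm\nu^2 .$$
So $\la^-_{m,k}$ and $\la^+_{m,k}$ are the first and the last of a group of $d_{m,k}$ consecutive eigenvalues.

\begin{theo}\label{theo:band}
There exist $\ep,C>0$ such that whenever $\nu\leqslant\ep k$:
\begin{enumerate}
\item $b^-_{m,k}-C(1+\nu^3/k)\leqslant\la^-_{m,k}\leqslant\la^+_{m,k}\leqslant b^+_{m,k}+C(1+\nu^3/k)$;
\item $b^-_{m,k}$ and $b^+_{m,k}$ lie within $C(\nu+\nu^3/k)$ of the spectrum of $\Delta_k$, and every point of $[b^-_{m,k},b^+_{m,k}]$ lies within $C(\nu^{3/2}+\nu^3/k)$ of it.
\end{enumerate}
\end{theo}

\begin{cor}\label{cor:gap}
Assume $q_+>q_-$ and set $m_k=\sqrt{2k/(q_+-q_-)}$. There exists $C>0$ such that:
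\begin{enumerate}
\item for $m\leqslant m_k-C$, we have $\la^\pm_{m,k}=b^\pm_{m,k}+\bigo(\nu)$ and
$$0<\la^-_{m+1,k}-\la^+_{m,k}=k-\tfrac12(q_+-q_-)\nu^2+\bigo(\nu);$$
\item every $\la\in[km_k,k^{5/3}]$ lies within $C(\la/k)^{3/2}$ of the spectrum of $\Delta_k$.
\end{enumerate}
\end{cor}

So the spectrum begins with $m_k-\bigo(1)$ separated clusters, of cardinalities $d_{m,k}$. After them, all the gaps are $\op{o}(k)$, at least as long as the energy is $\op{o}(k^{5/3})$.

\subsubsection*{A comparison theorem}
Equip $T^*M$ with the symplectic form $\Om=d\theta+\om$, where $\theta=\sum\xi_idx_i$, and let $p=\frac12|\xi|^2$. We call \emph{action} a smooth real function $I$, defined near the zero section, such that $I=p+\bigo(|\xi|^3)$ and whose Hamiltonian flow is $2\pi$-periodic. Actions always exist, by Proposition \ref{prop:nf}.

\begin{theo}\label{theo:comp}
Let $I$ be an action and $f_\pm\in\Ci(\R,\R)$ with $f_\pm(0)=0$ and $f_\pm'(0)>0$. Assume that $f_-(I)\leqslant p\leqslant f_+(I)$ near the zero section. Then there exist $\ep,C>0$ such that whenever $\nu\leqslant\ep k$,
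$$k^2f_-(\nu/k)-C\leqslant\la^-_{m,k}\leqslant\la^+_{m,k}\leqslant k^2f_+(\nu/k)+C .$$
\end{theo}

\begin{rem}
If $p=f(I)$, we get clusters of bounded width and cardinality $d_{m,k}$ for all $\nu\leqslant\ep k$. For a surface of constant curvature, this holds with $f(x)=x+\frac12Sx^2$, and \eqref{eq:surface} shows that the error $C$ cannot be removed. The range has the right order too, since on a hyperbolic surface $d_{m,k}<0$ when $\nu/k$ is large.
\end{rem}

\subsection{The action operator}

The kernel expansions of \cite{Ch1,Ch2} describe distances of order $k^{-1/2}$, whereas the cyclotron radius of the $m$-th level is of order $(\nu/k)^{1/2}$. We do not use them. Instead, we quantize $I$ into an operator $A$, prove that $A$ has clusters of dimension $d_{m,k}$ up to a fixed energy, and compare $\Delta_k$ with $f_\pm(A)$.

Several ideas are borrowed. Clustering for periodic flows goes back to Weinstein \cite{We} and Colin de Verdi\`ere \cite{CdV}; see \cite{Do} for a semiclassical version, and \cite{BG} for Riemann-Roch multiplicities in the homogeneous setting. On hyperbolic surfaces, an action operator is built in \cite{ChL} from the known spectrum. For normal forms near the zero section, see \cite{RV,AB,BBS}. In particular, Benedetti-Bimmermann-Sanjay \cite{BBS} showed that the slow classical motion is governed by a combination of holomorphic sectional curvature and torsion; see Remark \ref{rem:sign}.

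The main new point is the exact and uniform count. We relate consecutive clusters by a Dirac operator, which extends to all dimensions the ladder argument for surfaces in \cite[Appendix]{Ch1}. Going down $m$ steps produces auxiliary bundles of unbounded rank and curvature. We avoid them by showing that the count depends only on a class in the finitely generated group $K(M)$. This use of almost projectors is in the spirit of \cite{CH}.

\subsubsection*{Outline of the paper}
Section \ref{sec:cl} constructs an action adapted to $p$. Section \ref{sec:calc} sets up the calculus. The clusters of $A$ are obtained and counted in Section \ref{sec:A}. Section \ref{sec:qm} contains a quasimode construction, and its last subsection proves the results above. The appendix checks \eqref{eq:q} on an example.

\section{The classical action}\label{sec:cl}

We identify $T^*M$ with $TM$. Our conventions are $\iota_{X_f}\Om=-df$ and $\{f,f'\}=X_ff'$. In this section, $\bigo(l)$ denotes a smooth tensor field whose coefficients vanish to order $l$ along the zero section.

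\subsection{The Hermitian connection}

Let $B_X=-\frac12j\nabla^g_Xj$. It is skew-symmetric, and $B_{jX}=B_Xj=-jB_X$, a classical consequence of $d\om=0$. The connection $\nabla^c=\nabla^g+B$ preserves $g$ and $j$. Its torsion $T(X,Y)=B_XY-B_YX$ satisfies
\begin{equation}\label{eq:T}
T(jX,Y)=T(X,jY)=-jT(X,Y),
\end{equation}
and so do the covariant derivatives of $T$. In particular they all vanish on $(ju,u)$. Let $R$ be the curvature of $\nabla^c$, and set
$$K^c(u)=g(R(ju,u)u,ju),\qquad\tau=-B_uu,\quad\text{so that }\ g(\tau,X)=g(u,T(u,X)).$$
The difference $R^g(X,Y)-R(X,Y)-[B_X,B_Y]$ is skew-symmetric and anticommutes with $j$, so it sends $u$ to a vector orthogonal to $ju$. As $[B_{ju},B_u]=-2jB_u^2$, we get $g(R^g(ju,u)u,ju)=K^c+2|\tau|^2$. Since $|(\nabla^g_uj)u|=2|\tau|$,
\begin{equation}\label{eq:qc}
q=K^c+\tfrac23|\tau|^2 .
\end{equation}
We write $(X,V)$ for the horizontal and vertical components, relative to $\nabla^c$, of a vector tangent to $TM$. The field $\rho=(0,-ju)$ generates the rotations $u\mapsto e^{-sj}u$, which preserve $K^c$ and $|\tau|^2$.

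\subsection{Normal form}

\begin{prop}\label{prop:nf}
There exist a diffeomorphism $\Theta$ between neighborhoods of the zero section, fixing it pointwise, and a function $J=p+\bigo(4)$ such that
$$\iota_\rho\Theta^*\Om=-dJ,\qquad p\circ\Theta=J+\tfrac18q+\bigo(6).$$
Consequently $I=J\circ\Theta^{-1}$ is an action, and near the zero section
\begin{equation}\label{eq:pI}
I+\tfrac12q_-I^2-CI^3\leqslant p\leqslant I+\tfrac12q_+I^2+CI^3 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: guiding center.} Let $\varphi_s$ be the flow of the horizontal field $Y=(ju,0)$. It preserves $p$, and $\iota_Y\om=-\theta$. Hence
$$\varphi_1^*\Om=\om+d\beta,\qquad\beta=\varphi_1^*\theta-\int_0^1\varphi_s^*\theta\,ds .$$
The form $\theta_l=\mathcal L_Y^l\theta$ is homogeneous of degree $l+1$ under fiber dilations, so it is $\bigo(l)$. By Taylor's formula, $\beta=\frac12\theta_1+\frac13\theta_2+\frac18\theta_3+\bigo(4)$.

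A tangent vector transported by $\varphi_s$ satisfies the Jacobi equations
$$u'=0,\qquad X'=jV+T(ju,X),\qquad V'=R(ju,X)u,$$
where primes are covariant derivatives, and $\theta_l=g(u,X^{(l)})$. By \eqref{eq:T},
$$\theta_1=g(u,jV)+g(\tau,jX),\qquad\theta_2=-g(\tau,V)+\bigo(3).$$
For the initial value $\rho$, we find at $s=0$ that $X=0$, $X'=u$, $X''=0$ and $X'''=jR(ju,u)u$. Therefore
\begin{gather*}
\beta=\tfrac12g(u,jV)+\tfrac12g(\tau,jX)-\tfrac13g(\tau,V)+\bigo(3),\\
\beta(\rho)=p-\tfrac18K^c+\bigo(5).
\end{gather*}

\emph{Step 2: averaging the form.} Let $\bar\beta$ be the average of $\beta$ under rotations, $\gamma=\beta-\bar\beta$ and $J=\bar\beta(\rho)$. Then $J=p-\frac18K^c+\bigo(5)$ and $\gamma(\rho)=\bigo(5)$. By \eqref{eq:T}, the rotation $e^{-sj}$ pulls $g(\tau,jX)$ back to $g(\tau,e^{-2sj}jX)$, and $g(\tau,V)$ to $g(\tau,e^{-3sj}V)$. So
$$\gamma=\tfrac12g(\tau,jX)-\tfrac13g(\tau,V)+\bigo(3),\qquad\mathcal L_\rho\gamma=g(\tau,X)+g(\tau,jV)+\bigo(3).$$
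On the zero section, the forms $\Om_s=\om+d\bar\beta+s\,d\gamma$, $s\in[0,1]$, are all equal to $g(jX_1,X_2)+g(V_1,jV_2)$, so they are symplectic near it. Following Moser, define $Z_s$ by $\iota_{Z_s}\Om_s=-\gamma$. Its flow $\psi_s$ satisfies $\psi_1^*\Om_1=\Om_0$, and
$$Z_s=(\tfrac12\tau,\tfrac13j\tau)+\bigo(3).$$
By Cartan's formula,
\begin{equation}\label{eq:cartan}
\iota_\rho\Om_s=-dJ+s\mathcal L_\rho\gamma-s\,d(\gamma(\rho)).
\end{equation}
Evaluate this on $Z_s$. The left-hand side gives $\gamma(\rho)=\bigo(5)$, hence
$$Z_sJ=s(\mathcal L_\rho\gamma)(Z_s)+\bigo(5)=\tfrac s6|\tau|^2+\bigo(5).$$
Moreover $Z_sp=Z_sJ+\bigo(5)$. Integrating in $s$ and using \eqref{eq:qc},
$$p\circ\psi_1=p+\tfrac1{12}|\tau|^2+\bigo(5)=J+r,\qquad r=\tfrac18q+\bigo(5).$$

\emph{Step 3: averaging the Hamiltonian.} By \eqref{eq:cartan}, $\rho$ is the Hamiltonian field of $J$ for $\Om_0$. The average $\bar r$ of $r$ is even in $u$, so $\bar r=\frac18q+\bigo(6)$. Choose $f=\bigo(4)$ with $\rho f=r-\bar r$, and let $\psi$ be the time-one map of its Hamiltonian flow for $\Om_0$. Then $(J+r)\circ\psi=J+r-\rho f+\bigo(6)$. So $\Theta=\varphi_1\circ\psi_1\circ\psi$ has the required properties. Finally \eqref{eq:pI} follows from $\frac18|u|^4=\frac12J^2+\bigo(6)$.
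\end{proof}

\begin{rem}\label{rem:sign}
In terms of the Nijenhuis tensor $N=\pm4T$, formula \eqref{eq:qc} reads $q=K^c+\frac1{24}|N(u,\cdot)^*u|^2$. The same two terms occur in \cite{BBS}, but with the opposite relative sign. This is why we gave the full computation, and why we test it in the appendix.
\end{rem}

\section{The twisted Weyl calculus}\label{sec:calc}

\subsection{Operators and symbols}

From now on $h=k^{-1}$ and $P=h^2\Delta_k$. For operators, $\bigo$ refers to the $L^2$ operator norm. We use the semiclassical calculus twisted by $L^k$, see \cite[Section 3.2]{CeL} or \cite[Section 3.1]{ChL}, and keep track of subprincipal symbols. The local results are in \cite{Zw}.

A \emph{chart} is an open set $U\subset M$ with Darboux coordinates and a unitary frame of $L$, in which $\nabla=d-i\alpha$. It identifies $L^2(U,L^k)$ isometrically with a subspace of $L^2(\R^{2n})$. The map $(x,\xi)\mapsto(x,\eta=\xi+\alpha(x))$ identifies $(T^*U,\Om)$ symplectically with an open set of $T^*\R^{2n}$. We write $b^w=b^w(x,hD)$ for the Weyl quantization on $\R^{2n}$.

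Let $\Psi_c$ be the space spanned by:
\begin{itemize}
\item[-] the operators $\phi\,b^w\phi$ in a chart, where $\phi\in\Ci_0(U)$ and $b\sim\sum h^lb_l$ is supported in a fixed compact subset of $T^*U$;
\item[-] the operators whose kernel is smooth and $\bigo(h^\infty)$ with all its derivatives.
\end{itemize}
Let $\Psi$ be the algebra generated by $\Psi_c$, $h$, $\Ci(M)$ and the $h\nabla_X$. Then $\Psi_c$ is an ideal of $\Psi$, and its elements are $\bigo(1)$.

For $Q\in\Psi$, the first two terms $\sigma(Q)=b_0+hb_1$ of the Weyl symbol are globally defined on $T^*M$. Indeed, our changes of coordinates preserve the volume, and Weyl symbols on half-densities are invariant modulo $h^2$ \cite[Chapter 9]{Zw}. A change of frame is locally a conjugation by $e^{if/h}$, and $f(x)-f(y)=df(\frac{x+y}2)(x-y)+\bigo(|x-y|^3)$. We have $\sigma(P)=p$ and
\begin{equation}\label{eq:prod}
\sigma(Q_1Q_2)=\sigma(Q_1)\sigma(Q_2)+\tfrac h{2i}\{\sigma(Q_1),\sigma(Q_2)\}\mod h^2 .
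\end{equation}
An element of $\Psi_c$ is in $h\Psi_c$ if its principal symbol $b_0$ vanishes, and in $h^2\Psi_c$ if $b_0=b_1=0$.

Fix a partition of unity $\sum\phi_i^2=1$ subordinate to finitely many charts, and cutoffs $\tilde\phi_i\geqslant0$ in these charts, equal to $1$ near $\op{supp}\phi_i$. For $b$ in $\mathcal S:=\C+\Ci_0(T^*M)$, set $\Op(b)=\sum\phi_i(\tilde\phi_ib)^w\phi_i$. Then $\sigma(\Op(b))=b$, $\Op(1)=1$ and $\Op(b)^*=\Op(\bar b)$.

\begin{lemma}\label{lem:calc}
Let $b\in\mathcal S$ be real.
\begin{enumerate}
\item For any $f\in\Ci(\R)$, $f(\Op(b))=\Op(f(b))+\bigo(h^2)$.
\item If $b\geqslant0$, then $\Op(b)\geqslant-Ch^2$. If $b\leqslant p$, then $\Op(b)\leqslant P+Ch^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We may assume that $f$ has compact support. We have $\{b,e^{isb}\}=0$, and the remainders of the calculus are controlled by finitely many derivatives. So $\Op(be^{isb})=\Op(b)\Op(e^{isb})+\bigo(h^2\langle s\rangle^N)$ for some $N$. Duhamel's formula gives $e^{is\Op(b)}=\Op(e^{isb})+\bigo(h^2\langle s\rangle^{N+1})$, and we conclude by Fourier inversion.

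2. We use the Fefferman-Phong inequality: if $a\geqslant0$ and $|\partial_x^\alpha\partial_\eta^\beta a|\leqslant C_{\alpha\beta}\langle\eta\rangle^{2-|\beta|}$, then $a^w\geqslant-Ch^2$. This is \cite[Theorem 18.6.8]{Ho} for the symbol $h^{-2}a(x,h\eta)$ and the metric $dx^2+h^2\langle h\eta\rangle^{-2}d\eta^2$. Apply it to $\tilde\phi_ib$, respectively to $\tilde\phi_i(p-b)$, and note that $P-\sum\phi_i(\tilde\phi_ip)^w\phi_i$ is $h^2$ times a smooth function on $M$.
\end{proof}

\subsection{Local model}

Identify $T^*\R^{2n}$ with $\C^n_z\times\C^n_w$ through the coordinates $(x_i+i\eta_i)/\sqrt2$. The operator $H=(|z|^2)^w$ has spectrum $h(\frac n2+\N)$.

\begin{lemma}\label{lem:model}
Let $I$ be an action. Each point of the zero section has arbitrarily small neighborhoods $O$ in $T^*M$ with the following property. There is a symplectomorphism $\kappa$ from a ball centered at $0\in\C^n\times\C^n$ onto $O$ such that $I\circ\kappa=|z|^2$, and there are operators $W:L^2(\R^{2n})\to L^2(M,L^k)$ of norm at most $1$ such that for any $b\in\Ci_0(O)$, with $\tilde b=b\circ\kappa$,
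$$\Op(b)=W\tilde b^wW^*+\bigo(h^2),\qquad W^*W\tilde b^w=\tilde b^w+\bigo(h^2).$$
In particular, $W^*\Op(b)=\tilde b^wW^*+\bigo(h^2)$ and $\Op(b)W=W\tilde b^w+\bigo(h^2)$.
\end{lemma}

\begin{proof}
The point is fixed by the circle action generated by $I$. By the equivariant Darboux theorem, $I$ equals its quadratic part in suitable symplectic coordinates. This part is $\frac12\sum\xi_i^2$, the $\xi_i$ being the components of $\xi$ in an orthonormal basis $(e_1,je_1,\ldots,e_n,je_n)$. They form $n$ canonical pairs, because $\{\xi_i,\xi_l\}=-\om_{il}$ on the zero section. This gives $\kappa$.

In a chart $U$, $\kappa$ is the composition of an affine symplectic map, which has an exact unitary quantization, with a germ $\kappa_1$ tangent to the identity. The path $\kappa_s=s^{-1}\kappa_1(s\,\cdot)$ joins the identity to $\kappa_1$. Near $0$ it is the flow of a real compactly supported Hamiltonian $f_s$. Let $\mathcal U_s$ be the unitary propagator of $f_s^w$, and $b_s=\tilde b\circ\kappa_s^{-1}$. Since $\frac ih[f_s^w,b_s^w]=\{f_s,b_s\}^w+\bigo(h^2)$, the derivative of $\mathcal U_s^*b_s^w\mathcal U_s$ is $\bigo(h^2)$. We obtain a unitary $\mathcal U$ with $b^w=\mathcal U\tilde b^w\mathcal U^*+\bigo(h^2)$. Take $W=\phi\,\mathcal U$, where $\phi\in\Ci_0(U,[0,1])$ equals $1$ near the projection of $\overline O$. Both identities follow from $(1-\phi)b^w=\bigo(h^\infty)$ and $\sigma(\phi b^w\phi)=b$.
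\end{proof}

\section{The clusters of the action operator}\label{sec:A}

Fix an action $I$. Choose $a\in\mathcal S$ equal to $I$ near the zero section, positive off the zero section, and equal to $1$ outside a compact set. Set $A=\Op(a)$. Then $A\geqslant-Ch^2$, and $1-A\in\Psi_c$ has a smooth kernel. So for $s\leqslant\frac12$, the spectral subspace $\E(s)$ of $A$ for $]-\infty,s]$ is finite dimensional and consists of smooth sections.

\subsection{Low energy estimates}

\begin{lemma}\label{lem:low}
Let $Q\in\Psi$.
\begin{enumerate}
\item If the principal symbol of $Q$ vanishes to order $l\in\{0,1,2\}$ along the zero section, then $\|Qu\|\leqslant Cs^{l/2}\|u\|$ for $h\leqslant s\leqslant\frac12$ and $u\in\E(s)$.
\item If $\sigma(Q)$ vanishes near the zero section, there is $\ep>0$ such that $\|Qu\|\leqslant Ch^2\|u\|$ for $u\in\E(\ep)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\E(s)$, the operator $1-A$ has an inverse of norm at most $2$. Replacing $Q$ by $Q(1-A)$, we may assume that $Q\in\Psi_c$.

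For the first assertion, it is then enough to treat $Q=\Op(b)$ with $b$ real. We have $b^2\leqslant Ca^l$, so $Q^2\leqslant CA^l+C'h^2$ by \eqref{eq:prod} and Lemma \ref{lem:calc}, and $A=\bigo(s)$ on $\E(s)$.

For the second one, choose $\ep$ and $f$ with $f=1$ on $]-\infty,\ep]$, such that the supports of $f(a)$ and $\sigma(Q)$ are disjoint. Then $Qf(A)=Q\Op(f(a))+\bigo(h^2)=\bigo(h^2)$.
\end{proof}

\begin{lemma}\label{lem:PA}
Let $f\in\Ci(\R,\R)$ with $f(0)=0$ and $f'(0)>0$.
\begin{enumerate}
\item If $f(I)\leqslant p$ near the zero section, then $\tilde f(A)\leqslant P+Ch^2$ for some smooth non-decreasing $\tilde f$ equal to $f$ near $0$.
\item If $p\leqslant f(I)$ near the zero section, there is $\ep>0$ such that $\langle Pu,u\rangle\leqslant\langle f(A)u,u\rangle+Ch^2\|u\|^2$ for $u\in\E(\ep)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take $\ep$ so small that $f$ increases on $[-\ep,\ep]$ and $f(a)\leqslant p$ on $\{a\leqslant\ep\}$. Outside this set, $p\geqslant c>0$. Choose $\tilde f\leqslant c$ with $\tilde f\leqslant f$ on $[0,\ep]$. Then $\tilde f(a)\leqslant p$ everywhere, and Lemma \ref{lem:calc} applies.

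2. Let $b\in\Ci_0(T^*M)$ be non-negative and equal to $f(a)-p$ near the zero section. Apply Lemma \ref{lem:low} to $\Op(f(a))-P-\Op(b)$, and then Lemma \ref{lem:calc}.
\end{proof}

\subsection{Clusters and ladder operators}

\begin{prop}\label{prop:cluster}
There exist $\ep,C>0$ such that for small $h$, every eigenvalue $\mu\leqslant\ep$ of $A$ lies within $Ch^2$ of $h(\frac n2+\N)$.
\end{prop}

\begin{proof}
Cover the zero section by finitely many sets $O_i$ as in Lemma \ref{lem:model}, on which $a=I$. They are invariant under the flow of $I$. By averaging, we find real $\chi_i\in\Ci_0(O_i)$ with $\{a,\chi_i\}=0$ and $\sum\chi_i=1$ near the zero section.

Let $Au=\mu u$ with $\|u\|=1$ and $\mu\leqslant\ep$. By Lemma \ref{lem:low}, $u=\sum\Op(\chi_i)u+\bigo(h^2)$. So for some $i$, which we drop from the notation, $v=\tilde\chi^wW^*u$ has norm at least $c$. The Poisson brackets in the product formula vanish, so modulo $\bigo(h^2)$,
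$$Hv\equiv(|z|^2\tilde\chi)^wW^*u\equiv W^*\Op(a\chi)u\equiv W^*\Op(\chi)Au\equiv\mu v .$$
Hence $\mu$ is within $Ch^2$ of the spectrum of $H$.
\end{proof}

For $m\in\Z$, let $\Pi_m$ be the spectral projector of $h^{-1}A$ for $[\nu-\frac12,\nu+\frac12[$, and $\K_m$ its image. When $h$ is small, $\K_m=0$ for $m<0$. For $m\geqslant0$, our small parameter is
$$t:=h\nu .$$
Note that $h\leqslant2t$ and $\K_m\subset\E(2t)$. The expression ``for small $t$'' means: for all $m\in\N$ and $k$ such that $\nu\leqslant\ep k$, with some $\ep>0$.

\begin{lemma}\label{lem:ladder}
Let $f\in\Ci(M)$ and $Z\in\Ci(M,T^{1,0}M)$. For small $t$,
\begin{gather*}
(1-\Pi_m)f\,\Pi_m=\bigo(t^{1/2}),\\
(1-\Pi_{m+1})h\nabla_Z\Pi_m=\bigo(t),\qquad(1-\Pi_{m-1})h\nabla_{\overline Z}\Pi_m=\bigo(t).
\end{gather*}
\end{lemma}

\begin{proof}
Let $Q$ be $f$, $h\nabla_Z$ or $h\nabla_{\overline Z}$, and accordingly let $(\varsigma,l)$ be $(0,1)$, $(1,2)$ or $(-1,2)$. Along the flow of $a$, the momentum satisfies $\dot\xi=-j\xi+\bigo(|\xi|^2)$. So the principal symbol $b$ of $Q$ satisfies $\{a,b\}=i\varsigma b+\bigo(|\xi|^l)$. Hence
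$$(A-t-\varsigma h)Q=Q(A-t)+hQ',$$
where the principal symbol of $Q'\in\Psi$ vanishes to order $l$. By Proposition \ref{prop:cluster} and Lemma \ref{lem:low}, the right-hand side is $\bigo(ht^{l/2})$ on $\K_m$. Finally $|A-t-\varsigma h|\geqslant h/2$ on $\K_{m+\varsigma}^\perp$.
\end{proof}

\subsection{Auxiliary bundles}

Let $F$ be a subbundle of $M\times\C^N$ and $e$ the field of orthogonal projectors onto $F$. Scalar operators act componentwise on sections of $L^k\otimes\C^N$. The endomorphism $T_F=\Pi_me\Pi_m$ of $\K_m\otimes\C^N$ has its spectrum in $[0,1]$. Let $\K_m(F)$ be its spectral subspace for $[\frac12,1]$, and
$$\delta_m(F)=\dim\K_m(F).$$
This integer also depends on $k$. It is additive under direct sums, and $\delta_m(\C)=\dim\K_m$. Constants may now depend on the bundles.

\begin{lemma}\label{lem:F}
For small $t$:
\begin{enumerate}
\item $\|u-eu\|\leqslant Ct^{1/2}\|u\|$ for every $u\in\K_m(F)$;
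\item $\op{dist}(s,\K_m(F))\leqslant3\|(1-\Pi_m)s\|$ for every section $s$ of $L^k\otimes F$;
\item $\delta_m(F)=\delta_m(F')$, if $F'\subset M\times\C^{N'}$ is a given bundle isomorphic to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Lemma \ref{lem:ladder}, $T_F-T_F^2=\Pi_me(1-\Pi_m)e\Pi_m=\bigo(t)$. For $u\in\K_m(F)$, we have $\|u-eu\|^2=\langle(1-T_F)u,u\rangle\leqslant2\langle(T_F-T_F^2)u,u\rangle$.

2. The distance from $\Pi_ms$ to $\K_m(F)$ is at most $2\|(1-T_F)\Pi_ms\|$. Since $es=s$, we have $(1-T_F)\Pi_ms=\Pi_m(1-e)(\Pi_m-1)s$.

3. Choose a unitary isomorphism $F\to F'$ and extend it by zero to a matrix valued function $\phi$. For a unit vector $u\in\K_m(F)$, we have $\|\phi u\|^2=\|eu\|^2\geqslant\frac12$. By the second assertion and Lemma \ref{lem:ladder}, $\phi u$ is within $Ct^{1/2}$ of $\K_m(F')$. So its orthogonal projection on $\K_m(F')$ is not zero, and $\delta_m(F)\leqslant\delta_m(F')$. The situation is symmetric.
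\end{proof}

\subsection{Dimension}

For $0\leqslant\ell\leqslant n$, set $F^\ell=F\otimes\bigwedge^\ell G$, and choose an isometric embedding of it in a trivial bundle.

\begin{prop}\label{prop:koszul}
For small $t$,
$$\sum_{\ell=0}^n(-1)^\ell\delta_{m-\ell}(F^\ell)=\begin{cases}\RR(L^k\otimes F)&\text{if }m=0,\\0&\text{if }m\geqslant1.\end{cases}$$
\end{prop}

\begin{proof}
Let now $e$ be the projector onto $\bigoplus F^\ell$. Let $(U_i)$ be a local orthonormal frame of $T^{1,0}M$, and $\varepsilon_i$ the exterior product by the $i$-th vector of the frame of $G$ dual to $(\overline U_i)$. On the sections $s=(s_\ell)$ of $L^k\otimes\bigoplus F^\ell$, consider
$$D=\mathsf d+\mathsf d^*,\qquad\mathsf d=\sum_i\varepsilon_i\,e\,h\nabla_{\overline U_i}.$$
Up to a factor and a term of order zero, $D$ is the spin-c Dirac operator. By the Atiyah-Singer theorem, its index from even to odd degrees is $\RR(L^k\otimes F)$.

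\emph{Lower bound for $D^2$.} Let $\mathfrak a_i=h\nabla_{\overline U_i}$. Modulo sums of operators $h^2\nabla_X$ and $h^2$ with smooth matrix coefficients, we have $[\mathfrak a_i,\mathfrak a_l^*]\equiv h\delta_{il}$, $[\mathfrak a_i,\mathfrak a_l]\equiv0$ and $P\equiv\sum\mathfrak a_i^*\mathfrak a_i+\frac n2h$. So $D^2\equiv eP+h(\ell-\frac n2)$ in degree $\ell$. The error in the quadratic form is at most $Ch(\langle Ps,s\rangle^{1/2}+h\|s\|)\|s\|$. It is absorbed by an arbitrarily small multiple of $\langle Ps,s\rangle$, plus $Ch^2\|s\|^2$.

Set $\vartheta=\frac{9n}{9n+1}$. Any multiple $\vartheta'I$ with $\vartheta'<1$ is smaller than $p$ near the zero section. So by Lemma \ref{lem:PA}, there is a non-decreasing $f$, with $f(x)=\vartheta x$ near $0$, such that
\begin{equation}\label{eq:weitz}
\|Ds\|^2\geqslant\sum_\ell\bigl\langle\bigl(f(A)+h(\ell-\tfrac n2)-Ch^2\bigr)s_\ell,s_\ell\bigr\rangle .
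\end{equation}

\emph{Almost invariant spaces.} Let $\mathcal W^+$ and $\mathcal W^-$ be the sums of the $\K_{m-\ell}(F^\ell)$ over even and odd $\ell$ respectively. Let $u\in\mathcal W^\pm$ be a unit vector. Up to $\bigo(h)$, the entries of $(Deu)_\ell$ are sums of derivatives $h\nabla_{\overline Z}$ of entries of $u_{\ell-1}$ and of derivatives $h\nabla_Z$ of entries of $u_{\ell+1}$, for finitely many fixed fields $Z$ of type $(1,0)$. By Lemma \ref{lem:ladder}, $(1-\Pi_{m-\ell})(Deu)_\ell=\bigo(t)$. By Lemma \ref{lem:F},
\begin{equation}\label{eq:dist}
\op{dist}(Deu,\mathcal W^\mp)\leqslant Ct .
\end{equation}

\emph{The case $m\geqslant1$.} Let $s=eu=u+\bigo(t^{1/2})$. Since $f(A)\geqslant-Ch^2$, Proposition \ref{prop:cluster} gives
$$\langle f(A)s_\ell,s_\ell\rangle\geqslant\vartheta h(\nu-\ell)\|\Pi_{m-\ell}s_\ell\|^2-Ch^2\geqslant\vartheta h(\nu-\ell)\|u_\ell\|^2-Ct^{3/2}.$$
Insert this in \eqref{eq:weitz} and use $\nu\geqslant\frac n2+1$:
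$$\|Deu\|^2\geqslant h(\vartheta\nu-\tfrac n2)-Ct^{3/2}\geqslant\bigl(\vartheta-\tfrac n{n+2}\bigr)t-Ct^{3/2}\geqslant ct .$$
For small $t$, comparing with \eqref{eq:dist}, the projection of $Deu$ on $\mathcal W^\mp$ is not zero. We get injections $\mathcal W^+\to\mathcal W^-$ and $\mathcal W^-\to\mathcal W^+$, so the two dimensions agree.

\emph{The case $m=0$.} Here $\mathcal W^+=\K_0(F)$ and $\mathcal W^-=0$. By \eqref{eq:dist}, $\|Ds\|^2\leqslant Ch^2\|s\|^2$ on $e\K_0(F)$, a space of dimension $\delta_0(F)$. On the other hand, $f(A)\geqslant\vartheta h(\frac n2+1-\Pi_0)-Ch^2$. If $s_0$ is orthogonal to $\K_0(F)$, then $\|(1-\Pi_0)s_0\|\geqslant\frac13\|s_0\|$ by Lemma \ref{lem:F}, and \eqref{eq:weitz} yields
$$\|Ds\|^2\geqslant h\bigl(\tfrac\vartheta9-(1-\vartheta)\tfrac n2-Ch\bigr)\|s\|^2\geqslant ch\|s\|^2 .$$
This applies in particular to all odd sections. So $D^2$ has exactly $\delta_0(F)$ eigenvalues below $ch$, and the corresponding eigensections are even. As $D$ changes the parity and commutes with $D^2$, it kills them. Hence the index of $D$ is $\delta_0(F)$.
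\end{proof}

\begin{theo}\label{theo:K}
For small $t$, $\dim\K_m=d_{m,k}$.
\end{theo}

\begin{proof}
Set $\eta_m(F)=\delta_m(F)-\RR(L^k\otimes F\otimes\op{Sym}^mG)$, and $\eta_m=0$ for $m<0$. For $m\geqslant1$, the exactness of the Koszul complex gives
$$\sum_\ell(-1)^\ell\,[\textstyle\bigwedge^\ell G\otimes\op{Sym}^{m-\ell}G]=0\quad\text{in }K(M).$$
So Proposition \ref{prop:koszul} says that, for each $F$ and for small $t$,
\begin{equation}\label{eq:rec}
\sum_\ell(-1)^\ell\eta_{m-\ell}(F^\ell)=0,
\end{equation}
the case $m=0$ included.

Since $M$ is compact, the group $K(M)$ is generated by finitely many bundles $F_1=\C,F_2,\ldots,F_r$. Write $[F_i^\ell]=\sum_lc_{i\ell l}[F_l]$ with integer coefficients. After moving the negative terms to the left and adding trivial summands, each of these relations is an isomorphism between two direct sums. Apply Lemma \ref{lem:F} to these finitely many isomorphisms, and \eqref{eq:rec} to $F_1,\ldots,F_r$. We obtain a single $\ep>0$ such that for all $i$, and all $m\in\N$ with $\nu\leqslant\ep k$,
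$$\eta_m(F_i)=-\sum_{\ell=1}^n\sum_{l=1}^r(-1)^\ell c_{i\ell l}\,\eta_{m-\ell}(F_l).$$
For fixed $k$, an induction on $m$ shows that all the $\eta_m(F_i)$ vanish in this range. The case $i=1$ is the result.
\end{proof}

\section{The spectrum of the Laplacian}\label{sec:qm}

\subsection{Quasimodes}

\begin{prop}\label{prop:qm}
For small $t$ and every $y\in[q_-,q_+]$, the number $\mu=t+\frac12yt^2$ lies within $C(h^2\nu^{3/2}+t^3)$ of the spectrum of $P$. If $y=q_\pm$, it lies within $C(h^2\nu+t^3)$ of it.
\end{prop}

\begin{proof}
Take the action $I$ of Proposition \ref{prop:nf}. Fix finitely many local models as in Lemma \ref{lem:model}, each with a cutoff $\chi\in\Ci_0(O)$, such that the interiors of the sets $\{\chi=1\}$ cover the zero section. The function $q\circ\Theta^{-1}$ is invariant under the flow of $I$. So in each model
$$p\circ\kappa=|z|^2+\tfrac12q_w(z)+\bigo(|z|^6),$$
where $q_w$ is a real polynomial of bidegree $(2,2)$. By \eqref{eq:pI}, $q_-\leqslant q_w\leqslant q_+$ on the unit sphere.

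The unit sphere bundle being connected, $y=q(u)$ for a unit vector $u\in T_xM$. Choose a model with $\chi=1$ near $x=\kappa(0,w_0)$. The curve $s\mapsto\Theta(su)$ is transverse to the zero section, and $2(p-I)/I^2$ tends to $y$ along it as $s\to0$. So $y=q_{w_0}(\zeta)$ for a unit vector $\zeta\in\C^n$. After a translation in $w$ and a unitary map in $z$, which are quantized exactly, we may assume $w_0=0$ and $\zeta=(1,0,\ldots,0)$. These transformations stay in a compact set, so the estimates below are uniform in $y$.

\emph{The model.} The operators $Z_i=z_i^w$ satisfy $[Z_i,Z_l^*]=h\delta_{il}$. Let $\Phi\in L^2(\R^{2n})$ be the normalized Hermite function of degree $m$ in the first variable and of degree $0$ in the others. Then $H\Phi=t\Phi$. Writing $q_0=\sum c_{ii'll'}\bar z_i\bar z_{i'}z_lz_{l'}$ and putting the operators in normal order, we get
$$q_0^w\Phi=\sum_{i,i'}c_{ii'11}Z_i^*Z_{i'}^*Z_1^2\Phi+\bigo(h^2\nu).$$
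The term $i=i'=1$ equals $yh^2m(m-1)\Phi$. The terms with $i,i'\neq1$ are $\bigo(h^2\nu)$. The remaining ones are $\bigo(h^2\nu^{3/2})$. Their sum vanishes when $\zeta$ is a critical point of $q_0$ on the sphere, in particular when $y=q_\pm$. With $p_0=|z|^2+\frac12q_0$, we conclude that
\begin{equation}\label{eq:model}
(p_0^w-\mu)\Phi=\bigo(h^2\nu^{3/2}),\qquad\text{and }\ \bigo(h^2\nu)\text{ if }y=q_\pm .
\end{equation}

\emph{The remainder.} Suppose that $b$ is bounded with all its derivatives, and vanishes to order $l$ at the origin. We claim that $b^w=\bigo(t^{l/2})$ on the span of the Hermite functions of total degree at most $m$. For $l=0$ this is the $L^2$ continuity. For $l\geqslant1$, write $b=\sum b_iX_i$, where the $X_i$ are the real linear coordinates and the $b_i$ vanish to order $l-1$. We have
\begin{equation}\label{eq:had}
(b_iX_i)^w=b_i^wX_i^w-\tfrac h{2i}\{b_i,X_i\}^w .
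\end{equation}
On the span considered, $X_i^w$ is $\bigo(t^{1/2})$ and raises the degree by at most one. The claim follows by induction, since $h\leqslant2t$.

Now take $b=\tilde\chi\,(p\circ\kappa-p_0)$. Then $b=b(z,0)+\sum b_iX_i$, where $b(z,0)$ vanishes to order $6$, the $b_i$ vanish to order $4$, and the $X_i$ are only the real coordinates of $w$. For these, $X_i^w\Phi=\bigo(h^{1/2})$. By \eqref{eq:had} and the claim,
\begin{equation}\label{eq:rem}
b^w\Phi=\bigo(t^3+h^{1/2}t^2+ht^{3/2})=\bigo(t^3+ht).
\end{equation}

\emph{Conclusion.} Set $\psi=\Op(\chi)W\Phi$. By Lemma \ref{lem:model} and the claim, $W^*\psi=\Phi+\bigo(t)$, so $\|\psi\|\geqslant\frac12$. By \eqref{eq:prod} and Lemma \ref{lem:model},
$$(P-\mu)\psi=W\bigl(\tilde\chi^w(p_0^w-\mu)+b^w+h\,r^w\bigr)\Phi+\bigo(h^2),$$
where $r$ is a sum of Poisson brackets with $\tilde\chi$. It vanishes near the origin, so $r^w\Phi=\bigo(t)$. The result follows from \eqref{eq:model} and \eqref{eq:rem}, because $ht=h^2\nu$.
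\end{proof}

\subsection{Proofs of the results of the introduction}

\begin{proof}[Proof of Theorem \ref{theo:comp}]
By Theorem \ref{theo:K}, for small $t$ the space $\mathcal V_m=\K_0\oplus\ldots\oplus\K_m$ has dimension $N_{m,k}$. By Proposition \ref{prop:cluster}, $A\leqslant t+Ch^2$ on $\mathcal V_m$ and $A\geqslant t-Ch^2$ on $\mathcal V_{m-1}^\perp$. By Lemma \ref{lem:PA}, the Rayleigh quotient of $P$ is at most $f_+(t)+Ch^2$ on the first space, and at least $f_-(t)-Ch^2$ on the second one. We conclude by the min-max principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:band}]
The first assertion is Theorem \ref{theo:comp} applied to \eqref{eq:pI}. The second one is Proposition \ref{prop:qm}, multiplied by $k^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:dim}]
Formula \eqref{eq:dim} holds for all $m\leqslant m_0$ if and only if, for all $m\leqslant m_0$,
\begin{equation}\label{eq:count}
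\#\{i:\la_{i,k}<k(\nu+\tfrac12)\}=N_{m,k}.
\end{equation}
By Theorem \ref{theo:band}, \eqref{eq:count} is true when $\nu+1\leqslant\ep k$ and
$$\tfrac12q_*(\nu+1)^2+C\bigl(1+(\nu+1)^3/k\bigr)<\tfrac k2 .$$
This settles the case $q_*=0$. If $q_*>0$, set $\nu_*=\sqrt{k/q_*}$. For $\nu+1\leqslant\nu_*-C_1$, the first term is at most $\frac k2-\frac12q_*C_1\nu_*$, and the second one is $\bigo(\nu_*)$. A large $C_1$ gives the first assertion.

For the second one, choose $m$ with $\nu_*+C_1\leqslant\nu<\nu_*+C_1+1$, so that $\frac12q_*\nu^2\geqslant\frac k2+q_*C_1\nu_*$. Suppose $q_++q_->0$, so $q_*=q_+$. By Theorem \ref{theo:band}, for large $k$ there is an eigenvalue $\la$ within $C\nu_*$ of $b^+_{m,k}$, with $C$ independent of $C_1$. If $C_1$ is large, then
$$k(\nu+\tfrac12)<\la\leqslant k(\nu+\tfrac12)+\bigo(\sqrt k).$$
But $\la^-_{m+1,k}\geqslant k(\nu+1+\frac{q_-}{2q_+})-\bigo(\sqrt k)$, which exceeds $\la$ for large $k$. So $\la$ is among the first $N_{m,k}$ eigenvalues, and \eqref{eq:count} fails.

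If $q_++q_-<0$, we find in the same way an eigenvalue $\la$ near $b^-_{m,k}$ with $\la^+_{m-1,k}<\la<k(\nu-\frac12)$. Then \eqref{eq:count} fails for $m-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
We have
\begin{equation}\label{eq:bgap}
b^-_{m+1,k}-b^+_{m,k}=\tfrac12(q_+-q_-)(m_k^2-\nu^2)+\bigo(\nu).
\end{equation}
Let $m\leqslant m_k-C$. Then $\nu^3/k=\bigo(\nu)$, and for $C$ large, \eqref{eq:bgap} exceeds any prescribed multiple of $\nu$. By the first part of Theorem \ref{theo:band}, $\la^+_{m,k}<\la^-_{m+1,k}$. For the same reason, the eigenvalues within $\bigo(\nu)$ of $b^\pm_{m,k}$ given by the second part have their rank in $]N_{m-1,k},N_{m,k}]$. The first assertion follows.

For the second one, we may take $k$ large. When $\nu/k$ is small, $b^-_{m,k}$ increases with $m$ and lies in $[\frac12k\nu,2k\nu]$. So $b^-_{m,k}\leqslant\la<b^-_{m+1,k}$ for some $m$ with $\nu\leqslant2\la/k\leqslant2k^{2/3}$. Since $\la\geqslant km_k$, we have $\nu\geqslant m_k-\bigo(1)$, and \eqref{eq:bgap} is at most $C\nu$. Thus $\la$ is within $C\nu$ of $[b^-_{m,k},b^+_{m,k}]$. We conclude by Theorem \ref{theo:band}, as $\nu^3/k=\bigo(\nu^{3/2})$.
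\end{proof}

\section{Appendix}

We test the torsion term of \eqref{eq:q} on the Kodaira-Thurston manifold. This check is not used in the proofs. Take an orthonormal frame $(e_1,\ldots,e_4)$ whose only non-zero bracket is $[e_1,e_2]=e_3$, with $je_1=e_3$ and $je_2=e_4$. The plane $(e_1,e_3)$ has sectional curvature $\frac14$, and $(\nabla^g_{e_1}j)e_1=-\frac12e_2$. So $q(e_1)=\frac14-\frac1{12}=\frac16$. In the form \eqref{eq:qc}, this is $\frac18+\frac1{24}$.

On the other hand, the momenta $\xi_i=\xi(e_i)$ satisfy $\{\xi_1,\xi_2\}=\xi_3$ and $\{\xi_1,\xi_3\}=\{\xi_2,\xi_4\}=-1$, the other brackets being zero. With $X=\xi_3$ and $Y=\xi_2+\frac12\xi_3^2$, the flow of $p$ reads
$$\ddot X+X=XY-\tfrac12X^3,\qquad\ddot Y+Y=\tfrac12X^2 .$$
Apply Lindstedt's method with $X=r\cos\varpi s+\bigo(r^3)$. The second equation gives $Y=\frac{r^2}4(1-\frac13\cos2\varpi s)+\bigo(r^4)$, and the first one then gives $\varpi^2=1+(\frac38-\frac5{24})r^2+\bigo(r^4)$. Since $I=\frac12r^2+\bigo(r^4)$, the frequency is $\varpi=1+\frac16I+\bigo(I^2)$. This is the derivative of $I+\frac12q(e_1)I^2$, as Proposition \ref{prop:nf} predicts.

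\end{document}
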